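\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Effective lower bounds in potential scattering]{Effective lower bounds on the number of resonances of arbitrary real potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\geq3$ be odd and let $V\neq0$ be a real, bounded potential supported in a ball of radius $R$. We show that $-\Delta+V$ has at least $c\,\theta^{\max(1,d/4)}(kR)^d$ resonances of modulus at most $Ck\ln(2+1/\theta)$. Here $k$ is the larger of $\|V\|_\infty^{1/2}$ and the median frequency of $V$, and $\theta=k^{-4}R^{-d}\|V\|_2^2$. The constants depend only on $d$. No sign, symmetry, smoothness or genericity is assumed. For $\theta\asymp1$ the bound matches Cuenin's effective upper bound. We also show that a real potential outside $H^\alpha$ has a resonance counting function of order at least $d-4-2\alpha$.
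\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting resonances}
Throughout, $d\geq3$ is odd and $V\in L^\infty(\R^d)$ is \emph{real-valued}, nonzero and supported in $B(0,R)$. Let $P_V=-\Delta+V$. The resonances of $V$ are the poles of the continuation of $R_V(\lambda)=(P_V-\lambda^2)^{-1}$ from $\im\lambda\gg1$ to $\C$. We write $n_V(r)$ for their number in $|\lambda|\leq r$, with multiplicity.

Zworski \cite{Z} proved that $n_V(r)=\mathcal O(r^d)$. Cuenin \cite[Thm.~1.1]{Cu} obtained effective versions of this estimate, in which the dependence on $V$ is explicit. They imply
\begin{equation}\label{upper}
n_V(r)\lesssim(Rr)^d,\qquad r\geq r_V:=\max\big(R^{-1},\|V\|_\infty^{1/2}\big),
\end{equation}
with a constant depending only on $d$.

Lower bounds are much less complete. Complex potentials need not have any resonances \cite{C06}. The order $d$ is attained generically \cite{CH,DV,Cun}, and potentials of one sign satisfy lower bounds of order $r^{d-1}$ \cite{LP,Va}. Smooth real potentials have infinitely many resonances \cite{M,SBZ}, with at least linear growth along a sequence of radii \cite{C99,SB}. For arbitrary bounded real $V$, Smith and Zworski \cite{SZ} proved that there is at least one resonance, and that there are infinitely many if $V\in H^{(d-3)/2}$. For a fixed potential in the semiclassical limit, Sj\"ostrand \cite{Sj} derived lower bounds of order $h^{-d}$ from his local trace formula.

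These results concern one potential at a time. For potentials of arbitrary sign they do not give a disk, determined by norms of $V$, that must contain even one resonance.

\subsection{Effective bounds}
Our main result is a converse to \eqref{upper} that holds for every real potential. Call $k>0$ \emph{admissible} if
\[
\|V\|_\infty\leq k^2\qquad\text{and}\qquad\int_{|\xi|\leq k}|\widehat V(\xi)|^2\rd\xi\geq\tfrac12\|V\|_2^2 .
\]
All large $k$ are admissible. For such $k$ set
\[
\theta:=\frac{\|V\|_2^2}{k^4R^d}.
\]
The numbers $kR$ and $\theta$ are invariant under dilations. Clearly $\theta\lesssim1$. Also $kR\gtrsim1$, because $\|\widehat V\|_\infty^2\lesssim R^d\|V\|_2^2$.

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $d$, such that for every $V$ and every admissible $k$,
\begin{equation}\label{lower}
n_V(r)\geq c\,\theta^{\max(1,d/4)}(kR)^d\qquad\text{if}\quad r\geq Ck\ln(2+1/\theta).
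\end{equation}
In particular, the disk $|\lambda|\leq Ck\ln(2+1/\theta)$ contains a resonance.
\end{theorem}

Written in terms of $V$, the lower bound is
\[
c\,k^{-1}\|V\|_2^2\quad(d=3),\qquad c\,\big(R^{4-d}\|V\|_2^2\big)^{d/4}\quad(d\geq5).
\]
If $\theta\asymp1$, then \eqref{upper} and \eqref{lower} together give
\[
n_V(r)\asymp(kR)^d\asymp\int_{\R^d}|V|^{d/2}\rd x
\]
for $r$ a large constant multiple of $k$. In this regime the Cwikel--Lieb--Rozenblum integral is a two-sided bound for the number of resonances, whatever the sign of $V$.

\begin{remark}\label{regimes}
The theorem is sharp at both ends of the range of coupling constants (see Appendix \ref{app}).
\begin{itemize}
\item[(i)] For every $V$ and every fixed, sufficiently large $r$, the operator $-h^2\Delta+V$ has $\asymp h^{-d}$ resonances in $|\lambda|\leq r$ as $h\to0$.
\item[(ii)] For every $V$, the resonance of $gV$ closest to the origin has modulus $\asymp\ln(1/|g|)$ as $g\to0$ in $\R$. So the logarithm in \eqref{lower} cannot be improved.
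\end{itemize}
\end{remark}

Because it is uniform, the theorem also applies to large systems, where the potential varies on the scale of the wavelength.

\begin{example}\label{alloy}
Let $u\neq0$ be real, bounded and supported in $[0,1]^d$. For $L\geq1$ and $\delta>0$ let
\[
V=\sum_{j\in\Z^d,\,|j|\leq L}\omega_j\,u(\cdot-j),\qquad\omega_j\in[-1,1],\qquad\sum_j\omega_j^2\geq\delta L^d .
\]
Then $n_V(r)\asymp L^d$, where $r$ and the implicit constants depend only on $d,u,\delta$. This covers truncated periodic potentials and \emph{every} realization of the Anderson model with $\omega_j=\pm1$. For such systems in one dimension see \cite{K}.
\end{example}

\subsection{Order of growth}
For fixed $V$ and $r\to\infty$, the same trace estimates show that a lack of regularity forces many resonances.

\begin{theorem}\label{order}
Let $d\geq5$.
\begin{itemize}
\item[(a)] If $\alpha>0$ and $V\notin H^\alpha(\R^d)$, then
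\[
\limsup_{r\to\infty}\frac{\ln n_V(r)}{\ln r}\geq d-4-2\alpha .
\]
In particular, the order is at least $d-5$ if $V$ takes finitely many values.
\item[(b)] There is $\kappa>0$, depending on $V$, such that $gV$ has infinitely many resonances for all real $g\neq0$ with $\kappa g^2\notin\N$. If $V\in H^{(d-4)/2}$, there are no exceptional $g$.
\end{itemize}
\end{theorem}

For $d\geq7$, part (a) gives superlinear lower bounds without any assumption on sign or geometry. It falls short of the question recalled in \cite{Cu}, whether the order equals $d$ for every real $V$. We do not settle that question. Theorem \ref{main} establishes the optimality of \eqref{upper} at the scale $r\asymp k$, and not in the limit $r/k\to\infty$.

\subsection{Overview of the proof}
We compute the trace
\[
T(s)=\tr\big(f(P_V/s^2)-f(P_0/s^2)\big)
\]
in two ways, for a fixed test function $f$. By the Born expansion, $T(s)$ is a multiple of $s^{d-2}\int V$ plus a term of size $s^{d-4}\|V\|_2^2$ when $s\gg k$. By the Birman--Krein formula, $T(s)$ equals an odd power series up to an error $\mathcal O(n_V(r))$. The coefficients of this series are bounded multiples of numbers $a_m(r)$, which describe the factor of the scattering determinant without zeros and poles in $|\lambda|<r$. An interpolation argument then gives
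\[
k^{d-4}\|V\|_2^2\lesssim n_V(r)+\sum_{m\leq d-4}|a_m(r)|k^m .
\]
For $d=3$ the sum is empty and the proof is complete.

For $d\geq5$ the sum could in principle account for the entire left side. We exclude this by proving
\begin{equation}\label{key}
|a_m(r)|\lesssim R^m\,n_V(r)^{1-m/d},\qquad m\leq d-4 .
\end{equation}

\subsection{Technical novelties}
Trace formulas have long been used to produce resonances \cite{SjZ,M}. The vanishing of the scattering phase at zero energy was exploited in \cite{SBZ,SZ}. The link between trace expansions and Sobolev regularity, which underlies Theorem \ref{order}, is due to Smith and Zworski \cite{SZ}; see also \cite{Sm}.

The main new ingredient is \eqref{key}, whose constant is independent of the size of $V$. An upper bound for the scattering determinant, of the kind found by Petkov and Zworski \cite{PZ}, reduces it to a \emph{one-sided} bound on the single coefficient $a_1$. Near zero energy, all resonances in the lower half plane contribute to $a_1$ with a favorable sign. Bound states have the wrong sign, but we show that most of them are cancelled by antibound states at almost the mirror position. In one dimension such a pairing is familiar \cite{Si00,BZ}. Our proof counts crossings on the imaginary axis, as in \cite{LP}.

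\subsection{Outline of the paper}
Section \ref{prelim} lists the standard facts that we use. Section \ref{traces} contains the Born expansion and Section \ref{anti} the pairing of bound and antibound states. We prove \eqref{key} in Section \ref{det} and the two theorems in Sections \ref{proofmain} and \ref{prooforder}. Appendix \ref{app} treats the examples.

\subsection*{Notation}
Implicit constants in $\lesssim$, $\asymp$ and $\mathcal O$ depend only on $d$, except in asymptotic statements about a fixed potential. The Fourier transform is unitary. The letter $\mu$ runs over resonances, repeated according to multiplicity, and $m$ runs over positive odd integers.

\section{Preliminaries}\label{prelim}

\subsection{Resonances}
The following facts can be found in \cite[Ch.~3, 4]{DZ}. The resonances are symmetric under $\mu\mapsto-\overline\mu$, and none lies in $\R\setminus\{0\}$. Those in the upper half plane are the points $\I t$, $t>0$, for which $-t^2$ is an eigenvalue of $P_V$. For $t\in\R$ consider the self-adjoint operator
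\[
B(t):=\sgn V+|V|^{1/2}R_0(\I t)|V|^{1/2}\quad\text{on }L^2(\{V\neq0\}).
\]
It is analytic in $t$, and $B(t)-\sgn V$ is compact. For $t\neq0$ the multiplicity of $\I t$ as a resonance is at least $\dim\ker B(t)$, with equality if $t>0$.

Replacing $V$ by $s^{-2}V(\cdot/s)$ divides the resonances and $k$ by $s$, and multiplies $R$ by $s$.

\subsection{Fourier extension operator}
Let
\[
\E(\lambda)g(x)=\int_{\mathbb S^{d-1}}\e^{\I\lambda x\cdot\omega}g(\omega)\rd\omega,\qquad G_\chi(\lambda):=[\Delta,\chi]\E(\lambda),\quad\chi\in C_c^\infty(\R^d;\R).
\]
For an integer $L\geq0$, let $\Pi_L$ be the projection onto spherical harmonics of degree less than $L$. Its rank is $\mathcal O(L^{d-1})$. The first $L$ terms in the Taylor series of the exponential do not contribute to $\E(\lambda)(I-\Pi_L)$. Summing the remaining terms gives, for fixed $\chi$,
\begin{equation}\label{G}
\|G_\chi(\lambda)(I-\Pi_L)\|_{L^2(\mathbb S^{d-1})\to L^2(\R^d)}\lesssim2^{-L}\e^{C|\lambda|}.
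\end{equation}

Suppose that $\chi_1=1$ near $\overline{B(0,R)}$ and $\chi_2=1$ near $\supp\chi_1$. The scattering matrix is
\begin{equation}\label{S}
S(\lambda)=I+c_d\lambda^{d-2}G_{\chi_1}(\overline\lambda)^*R_V(\lambda)G_{\chi_2}(\lambda),
\end{equation}
see \cite{PZ} or \cite[Thm.~4.26]{DZ}. With $Jg(\omega)=g(-\omega)$, Stone's formula \cite[(3.1.19)]{DZ} reads
\begin{equation}\label{stone}
R_0(-\I t)-R_0(\I t)=c_d'\,t^{d-2}\E(-\I t)J\E(-\I t)^*,\qquad t>0,
\end{equation}
where $c_d'$ is real.

\subsection{Trace formulas}
Let $E_d(z)=(1-z)\exp(z+\dots+z^d/d)$. By \cite[Thm.~3.54]{DZ},
\begin{equation}\label{hadamard}
\det S(\lambda)=\pm\e^{p(\lambda)}\prod_{\mu\neq0}\frac{E_d(-\lambda/\mu)}{E_d(\lambda/\mu)},
\end{equation}
where $p$ is an odd polynomial of degree at most $d$. The function $\sigma'=(2\pi\I)^{-1}\partial_\lambda\log\det S$ is real on $\R$. For $F\in C_c^\infty(\R)$, the Birman--Krein formula \cite[Thm.~3.51]{DZ} states that
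\begin{equation}\label{BK}
\tr\big(F(P_V)-F(P_0)\big)=\int_0^\infty F(\lambda^2)\sigma'(\lambda)\rd\lambda+\sum_{\im\mu>0}F(\mu^2)+\nu F(0).
\end{equation}
Here $2\nu$ is an integer and $\frac12n_V(0)\leq\nu\leq n_V(0)$.

\subsection{Relative Morse index}
Let $A$ be a self-adjoint compact perturbation of $\sgn V$. Denote by $\iota(A)\in\Z$ the index of the pair of projections $\mathbf 1_{(-\infty,0)}(A)$, $\mathbf 1_{(-\infty,0)}(\sgn V)$. It behaves like the number of negative eigenvalues \cite{ASS,P}:
\begin{itemize}
\item[(I1)] If $A_1\leq A_2+F$ with $F$ self-adjoint of rank $n$, then $\iota(A_1)\geq\iota(A_2)-n$.
\item[(I2)] Along a norm-continuous path, the change of $\iota$ is the net number of eigenvalues that pass from $[0,\infty)$ to $(-\infty,0)$.
\end{itemize}

\section{Trace estimates}\label{traces}

Fix $0\leq\chi\in C_c^\infty((\frac12,1))$, $\chi\neq0$, and a real $f\in C_c^\infty((-2,1))$ such that
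\[
f(x)=\int(y-x)_+^d\,\chi(y)\rd y,\qquad x\geq-1 .
\]
For $0\leq j\leq d$ the function $(-1)^jf^{(j)}$ is nonnegative on $[0,\infty)$ and positive on $[0,\frac12]$. Define
\begin{gather*}
T(s):=\tr\big(f(P_V/s^2)-f(P_0/s^2)\big),\qquad Q(\tau):=\int\psi(\tau|\xi|^2)|\widehat V(\xi)|^2\rd\xi,\\
\psi(x):=\frac1{2(2\pi)^d}\int_0^1\int_{\R^d}f''\big(|\eta|^2+t(1-t)x\big)\rd\eta\,\rd t .
\end{gather*}
For $j\leq d-2$ and $y\geq0$, the integral $\int(-1)^jf^{(j+2)}(|\eta|^2+y)\rd\eta$ is bounded and nonnegative. It vanishes for $y\geq1$ and is $\gtrsim1$ for $y\leq\frac14$. Therefore
\begin{equation}\label{psi}
(-1)^j\psi^{(j)}(x)\asymp(1+x)^{-j-1},\qquad x\geq0,\quad0\leq j\leq d-2 .
\end{equation}
For $y\in(\R^d)^{n-1}$ set $\Gamma_n(y):=\int V(x)V(x+y_1)\cdots V(x+y_{n-1})\rd x$.

\begin{proposition}\label{born}
There are a constant $c_f$ and even complex measures $\nu_n$ with finite moments of all orders, independent of $V$, with the following property. For $\ell\geq3$ and $s^2\geq\|V\|_\infty$,
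\begin{align*}
T(s)={}&c_fs^{d-2}\int V+s^{d-4}Q(s^{-2})+\sum_{3\leq n<\ell}s^{d-2n}\int\Gamma_n(y/s)\rd\nu_n(y)\\
&+\mathcal O_\ell\big(s^{d-2\ell}\|V\|_\infty^{\ell-2}\|V\|_2^2\big).
\end{align*}
\end{proposition}

\begin{proof}
1. By scaling we may take $s=1$, so that $\|V\|_\infty\leq1$. Fourier inversion for $\e^xf(x)$ gives $f(x)=\int\e^{-zx}w(u)\rd u$, with $z=1+\I u$ and $w$ a Schwartz function. It therefore suffices to expand
\[
H(g):=\tr(\e^{-zP_{gV}}-\e^{-zP_0})
\]
at $g=1$, with bounds that are polynomial in $|z|$.

For $t>0$ the operators $V\e^{-tP_{gV}}$ are trace class, locally uniformly in $t$ and $g$ \cite[Sect.~B.9]{Si82}. Duhamel's formula and the cyclicity of the trace give
\begin{equation}\label{duhamel}
H^{(n)}(g)=(n-1)!\,(-z)^n\int_{t_i\geq0,\ \sum t_i=1}\tr\big(V\e^{-t_1zP_{gV}}\cdots V\e^{-t_nzP_{gV}}\big)\rd t .
\end{equation}
Let $n\geq2$ and $0\leq g\leq1$. Some $t_i$ is at least $1/n$, and the corresponding factor stands cyclically between two copies of $V$. The kernel of $\e^{-tP_{gV}}$ is at most $\e^t$ times the free heat kernel $p_t$. Hence
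\[
\|V\e^{-t_izP_{gV}}V\|_{\mathfrak S^1}\leq\|V\e^{-t_iP_{gV}/2}\|_{\mathfrak S^2}^2\lesssim_n\|V\|_2^2 .
\]
Thus $|H^{(n)}(g)|\lesssim_n|z|^n\|V\|_\infty^{n-2}\|V\|_2^2$. Taylor's formula in $g$ now produces the stated remainder.

2. It remains to evaluate $H^{(n)}(0)/n!$. For $n=1$ it equals $-z(4\pi z)^{-d/2}\int V$. For $n=2$, a computation in Fourier variables gives
\[
\frac{z^2}{2(2\pi)^d}\int|\widehat V(\xi)|^2\int_0^1\int\e^{-z(|\eta|^2+t(1-t)|\xi|^2)}\rd\eta\,\rd t\,\rd\xi .
\]
Integrating against $w$ yields $Q(1)$.

For $n\geq3$ and $g=0$, the trace in \eqref{duhamel} is the integral of $\Gamma_n(y)$ against the even function $\prod_{i=1}^np_{t_iz}(y_i-y_{i-1})$, where $y_0=y_n=0$. We have $|p_{tz}|=|z|^{d/2}p_{t|z|^2}$. So, up to a constant and a power of $|z|$, the modulus of this function is a joint density of a Brownian bridge of duration $|z|^2$. Its moments are polynomially bounded in $|z|$, uniformly in $t$. Integration in $t$ and $u$ defines $\nu_n$.
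\end{proof}

\section{Bound and antibound states}\label{anti}

\begin{proposition}\label{pairing}
Let $d\geq5$, $R=1$, $\Lambda\geq1$ and $q=\e^{1/\Lambda}$. If $0<a<b\leq\Lambda$, then
\[
\#\{\mu\in\I[a,b)\}\leq\#\{\mu\in-\I[a/q,qb]\}+C\Lambda^{d-1},
\]
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
1. Fix $\chi\in C_c^\infty$ equal to $1$ near the closed unit ball, and let $0<t\leq\e\Lambda$. Since $(P_0+t^2)\chi\E(-\I t)=-G_\chi(-\I t)$, we have
\[
\E(-\I t)^*u=-G_\chi(-\I t)^*R_0(\I t)u,\qquad u\in L^2(B(0,1)).
\]
In \eqref{stone}, split $J=J\Pi_L+J(I-\Pi_L)$, noting that $J$ commutes with $\Pi_L$. By \eqref{G}, the second part contributes to the quadratic form at most
\[
Ct^{d-2}4^{-L}\e^{Ct}\|R_0(\I t)u\|^2\leq\frac{t^2}{2\Lambda}\|R_0(\I t)u\|^2
\]
in absolute value. Here we took $L\asymp\Lambda$ sufficiently large and used $d\geq5$.

Comparing Fourier multipliers, both $R_0(\I t/q)-R_0(\I t)$ and $R_0(\I t)-R_0(\I qt)$ are bounded below by $(1-q^{-2})t^2R_0(\I t)^2$. Moreover $1-q^{-2}\geq1/(2\Lambda)$. Consequently
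\begin{equation}\label{sandwich}
B(qt)+F_t\leq B(-t)\leq B(t/q)+F_t,
\end{equation}
where $F_t$, the contribution of $J\Pi_L$, is self-adjoint of rank $\mathcal O(\Lambda^{d-1})$.

2. Use the right inequality in \eqref{sandwich} with $t=qb$, and the left one with $t=a/q$. By (I1),
\[
\iota(B(-qb))-\iota(B(-a/q))\geq\iota(B(b))-\iota(B(a))-C\Lambda^{d-1}.
\]
For $t>0$ the form of $B'(t)=-2t|V|^{1/2}R_0(\I t)^2|V|^{1/2}$ is strictly negative on nonzero vectors. Hence (I2) gives
\[
\iota(B(b))-\iota(B(a))=\sum_{a\leq t<b}\dim\ker B(t)=\#\{\mu\in\I[a,b)\}.
\]
Again by (I2), $\iota(B(-qb))-\iota(B(-a/q))$ is at most $\sum_{a/q\leq t\leq qb}\dim\ker B(-t)$. This sum does not exceed the number of resonances in $-\I[a/q,qb]$.
\end{proof}

\section{Scattering determinant}\label{det}

\subsection{Local factorization}
Let $r\geq r_V$. For $|\lambda|<r$ we rewrite \eqref{hadamard} as
\begin{equation}\label{local}
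\det S(\lambda)=\pm\exp\Big(2\pi\I\sum_ma_m(r)\frac{\lambda^m}m\Big)\prod_{0<|\mu|\leq r}\frac{\mu+\lambda}{\mu-\lambda}.
\end{equation}
With constants $a_m^0$ independent of $r$, the coefficients are
\begin{equation}\label{am}
a_m(r)=a_m^0-\frac1{\pi\I}\sum_{0<|\mu|\leq r}\mu^{-m}\quad(m\leq d),\qquad a_m(r)=\frac1{\pi\I}\sum_{|\mu|>r}\mu^{-m}\quad(m>d).
\end{equation}
The upper bound \eqref{upper} implies
\begin{equation}\label{tail}
|a_m(r)|\lesssim(Rr)^dr^{-m},\qquad\text{uniformly in }m\geq d+2 .
\end{equation}
By the symmetry $\mu\mapsto-\overline\mu$,
\begin{equation}\label{phase}
\sigma'(\lambda)=\sum_ma_m(r)\lambda^{m-1}-\frac1\pi\sum_{0<|\mu|\leq r}\frac{\im\mu}{|\lambda-\mu|^2},\qquad-r<\lambda<r .
\end{equation}
In particular the $a_m(r)$ are real. Set
\[
h_r(z):=\sum_ma_m(r)f_mz^m,\qquad f_m:=\int_0^1f(x^2)x^{m-1}\rd x=\mathcal O(1).
\]
Each resonance contributes to \eqref{phase} a function of norm $1$ in $L^1(\R)$. Inserting \eqref{phase} into \eqref{BK} therefore gives
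\begin{equation}\label{Th}
|T(s)-h_r(s)|\lesssim n_V(r),\qquad0<s\leq r/2 .
\end{equation}

\subsection{Low order coefficients}
We first record bounds that do not involve the size of $V$.

\begin{lemma}\label{detbound}
Let $d\geq5$ and $R=1$. For $s>0$ and $0<\varphi<\pi/2$,
\[
\ln|\det S(s\e^{\I\varphi})|\lesssim\Big(1+s+\ln\frac1{\sin2\varphi}\Big)^d .
\]
There is $\delta_0=\delta_0(d)>0$ such that $|\det S(\delta\e^{\I\pi/4})|\geq\frac12$ for $0<\delta\leq\delta_0$.
\end{lemma}

\begin{proof}
Since $P_V$ is self-adjoint, $\|R_V(s\e^{\I\varphi})\|\leq(s^2\sin2\varphi)^{-1}$. By \eqref{S} and \eqref{G}, the $j$-th singular value of $S(s\e^{\I\varphi})-I$ is at most
\[
C\,\frac{s^{d-4}\e^{Cs}}{\sin2\varphi}\exp\big(-cj^{1/(d-1)}\big).
\]
Weyl's inequality $|\det(I+A)|\leq\prod_j(1+s_j(A))$ gives the first claim. The second follows because $S(\delta\e^{\I\pi/4})-I$ has trace norm $\mathcal O(\delta^{d-4})$ for $\delta\leq1$.
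\end{proof}

\begin{proposition}\label{coeff}
If $d\geq5$ and $r\geq r_V$, then \eqref{key} holds.
\end{proposition}

\begin{proof}
1. By scaling, let $R=1$. Write $a_m=a_m(r)$ and $N=n_V(r)$. If $N=0$, then $R_V$ is holomorphic at $0$, and \eqref{S} gives $\det S(\lambda)=1+\mathcal O(\lambda^{d-2})$. By \eqref{local}, $a_m=0$ for $m\leq d-4$.

Now let $N\geq1$ and $\Lambda:=N^{1/d}$. By \eqref{upper} there is $c_0=c_0(d)\in(0,1)$ such that $s:=c_0\Lambda\leq r/2$. Set $Y(\lambda):=\im\sum_{m\leq d}a_m\lambda^m/m$. From \eqref{local} and \eqref{tail},
\begin{equation}\label{Y}
2\pi Y(\lambda)=-\ln|\det S(\lambda)|+\sum_{0<|\mu|\leq r}\ln\Big|\frac{\lambda-\overline\mu}{\lambda-\mu}\Big|+\mathcal O(|\lambda|^d),\qquad|\lambda|\leq r/2 .
\end{equation}

2. We reduce the problem to an upper bound on $a_1$. On the arc $\lambda=s\e^{\I\varphi}$, $0<\varphi<\pi/2$, each logarithm in the sum has bounded norm in $L^1(\rd\varphi)$, uniformly in $\mu$ and $s$. By Lemma \ref{detbound}, the negative part of $Y$ therefore satisfies
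\[
\int_0^{\pi/2}Y_-(s\e^{\I\varphi})\rd\varphi\lesssim(1+s)^d+N\lesssim\Lambda^d .
\]
The functions $\sin m\varphi$, $m$ odd, are orthogonal on $(0,\pi/2)$, and $|Y|=Y+2Y_-$. Hence
\[
\int_0^{\pi/2}|Y(s\e^{\I\varphi})|\sin\varphi\,\rd\varphi\leq\frac\pi4a_1s+C\Lambda^d .
\]
Since $|\sin m\varphi|\leq m\sin\varphi$, it follows that
\begin{equation}\label{cara}
|a_m|s^m\lesssim\max(a_1,0)\,s+\Lambda^d,\qquad m\leq d .
\end{equation}
It remains to show that $a_1\lesssim\Lambda^{d-1}$, and we may assume $a_1>0$.

3. Let $\lambda_0=\delta\e^{\I\pi/4}$ with $\delta\leq\min(\delta_0,c_0/\e)$. By \eqref{cara},
\[
Y(\lambda_0)\geq\frac{a_1\delta}{\sqrt2}-C(\delta/s)^3(a_1s+\Lambda^d).
\]
Since $s\geq c_0$, we can fix $\delta=\delta(d)$ so small that
\begin{equation}\label{Ylow}
Y(\lambda_0)\geq\tfrac12a_1\delta-C\Lambda^{d-3}.
\end{equation}

To bound $Y(\lambda_0)$ from above, write the purely imaginary resonances in $0<|\mu|\leq r$ as $\I\delta\e^{y_j}$ and $-\I\delta\e^{y_j'}$. Their terms in \eqref{Y} are $W(y_j)$ and $-W(y_j')$, where
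\[
W(y):=\operatorname{artanh}\frac1{\sqrt2\cosh y}.
\]
All other resonances in the sum lie in the lower half plane and contribute negatively. By the second part of Lemma \ref{detbound},
\begin{equation}\label{Yup}
2\pi Y(\lambda_0)\leq C+\sum_jW(y_j)-\sum_jW(y_j').
\end{equation}

4. The function $W$ is even, Lipschitz and decreasing on $[0,\infty)$, and $W(y)\lesssim\e^{-|y|}$. For $0<y\leq\ln\Lambda$ we apply Proposition \ref{pairing} with $a=\delta\e^{-y}$ and $b=\delta\e^y$. Since $qb\leq s\leq r$, this gives
\[
\#\{j:|y_j|<y\}\leq\#\{j:|y_j'|\leq y+1/\Lambda\}+C\Lambda^{d-1}.
\]
For $y>\ln\Lambda$ we bound the left side by $N$. Integration against $|W'(y)|\rd y$ over $(0,\infty)$ yields
\begin{align*}
\sum_jW(y_j)&\leq\sum_jW\big((|y_j'|-1/\Lambda)_+\big)+C\Lambda^{d-1}+NW(\ln\Lambda)\\
&\leq\sum_jW(y_j')+C'\Lambda^{d-1},
\end{align*}
because $N/\Lambda=\Lambda^{d-1}$. Together with \eqref{Ylow} and \eqref{Yup}, this proves $a_1\lesssim\Lambda^{d-1}$. Now \eqref{cara} gives $|a_m|\lesssim\Lambda^{d-m}$, which is \eqref{key}.
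\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The logarithm in the theorem comes from the following interpolation estimate.

\begin{lemma}\label{interp}
Let $M\in\N$ and $\rho>0$. Suppose that $\phi$ is holomorphic near $|z|\leq4M\rho$, that $|\phi|\leq K$ on this disk, and that $|\phi(j\rho)|\leq A(1+|j|)^d$ for all integers $|j|\leq M$. Then
\[
|\phi(z)|\lesssim A+5^{-M}K,\qquad|z|\leq\rho/2 .
\]
\end{lemma}

\begin{proof}
We may take $\rho=1$. With $\eta=1/(4d+4)$, put
\[
\Phi(z)=\phi(z)\Big(\frac{\sin\eta z}{\eta z}\Big)^{d+1},\qquad\Omega(z)=z\prod_{j=1}^M\Big(1-\frac{z^2}{j^2}\Big).
\]
For integers $|j|\leq M$ we have $|\Phi(j)|\lesssim A/(1+|j|)$ and $|\Omega'(j)|=(M-j)!\,(M+j)!/M!^2\geq1$. On $|w|=4M$ we have $|\Phi|\leq\e^MK$ and $|\Omega|\geq15^M$. For $|z|=\frac12$, the residue theorem gives
\[
\frac{\Phi(z)}{\Omega(z)}=\sum_{|j|\leq M}\frac{\Phi(j)}{\Omega'(j)(z-j)}+\frac1{2\pi\I}\oint_{|w|=4M}\frac{\Phi(w)\,\rd w}{\Omega(w)(w-z)}=\mathcal O(A+5^{-M}K).
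\]
On $|z|=\frac12$ we also have $|\Omega|\lesssim1$ and $|\Phi|\asymp|\phi|$. The maximum principle concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Multiplying $k$ by a large constant preserves admissibility and changes only the constants in \eqref{lower}. After doing so and rescaling, we may assume
\[
k=1,\qquad R\geq1,\qquad\|V\|_\infty\leq\epsilon,
\]
where $\epsilon=\epsilon(d)\leq1$ is small. Let $v:=\|V\|_2^2=\theta R^d$. By \eqref{psi} and admissibility, $0\leq Q(\tau)\lesssim v$ for all $\tau>0$, and $Q(1)\gtrsim v$. Apply Proposition \ref{born} with $\ell=3$. If $\epsilon$ is small enough, the function $T_*(s):=T(s)-c_fs^{d-2}\int V$ satisfies
\begin{equation}\label{Tstar}
T_*(1)\gtrsim v,\qquad|T_*(s)|\lesssim s^{d-4}v\quad(s\geq1).
\end{equation}

2. Let $r=8M\rho$, where $\rho\geq4$ and $M\in\N$ will be chosen below, and let $N=n_V(r)$. The function
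\[
\phi(z):=h_r(z)-c_fz^{d-2}\int V
\]
is odd and holomorphic in $|z|<r$. By \eqref{Th} and \eqref{Tstar},
\begin{equation}\label{phireal}
|\phi(s)|\lesssim|s|^{d-4}v+N,\qquad s\in\R,\quad1\leq|s|\leq r/2 .
\end{equation}
By \eqref{upper} and $v\lesssim R^d$, the right side is $\mathcal O((Rr)^d)$. By \eqref{tail}, the terms of $\phi$ of degree greater than $d$ sum to $\mathcal O((Rr)^d)$ on $|z|\leq r/2$. The remaining polynomial of degree at most $d$ is thus $\mathcal O((Rr)^d)$ on $[r/4,r/2]$, and hence on the disk $|z|\leq r/2$.

Lemma \ref{interp} now applies with $K\lesssim(Rr)^d$ and $A\lesssim\rho^{d-4}v+N$. Cauchy's estimates on $|z|=\rho/2$ bound the terms of $\phi$ of degree at least $d-2$, and give
\[
\Big|\phi(1)-\sum_{m\leq d-4}a_m(r)f_m\Big|\lesssim\rho^{2-d}(A+5^{-M}K)\lesssim\rho^{-2}v+N+\rho^2M^d5^{-M}R^d .
\]

3. By \eqref{Th} and \eqref{Tstar}, $v\lesssim|\phi(1)|+N$. Choose first $\rho=\rho(d)$ large, and then $M=\lceil C\ln(2+1/\theta)\rceil$ with $C$ large. The first and third terms on the right above can then be absorbed, and we obtain
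\begin{equation}\label{final}
\theta R^d\lesssim N+\sum_{m\leq d-4}|a_m(r)|,\qquad r\asymp\ln(2+1/\theta).
\end{equation}
For $d=3$ this is \eqref{lower}.

For $d\geq5$ set $x=N^{1/d}/R$. Proposition \ref{coeff} turns \eqref{final} into
\[
\theta\lesssim x^d+\sum_{m\leq d-4}x^{d-m}\lesssim x^d+x^4 .
\]
Since $\theta\lesssim1$, this forces $x\gtrsim\theta^{1/4}$, that is, $N\gtrsim\theta^{d/4}R^d$.
\end{proof}

\section{Proof of Theorem \ref{order}}\label{prooforder}

In this section $d\geq5$ and constants may depend on $V$. The next lemma adapts an argument of \cite{SZ}.

\begin{lemma}\label{smooth}
If $V\in H^j$ for an integer $0\leq j\leq(d-5)/2$, then there is an odd polynomial $p_j$ of degree at most $d-2$ such that
\[
T(s)=s^{d-4}Q(s^{-2})+p_j(s)+\mathcal O(s^{d-6-2j}),\qquad s\to\infty .
\]
\end{lemma}

\begin{proof}
Use Proposition \ref{born} with $\ell=j+3$. For $j=0$ there is nothing more to prove, so let $j\geq1$.

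For smooth $V$, a derivative of $\Gamma_n$ of order $2j$ is the integral of a product of translates of functions $\partial^{\beta_i}V$, with $\sum|\beta_i|=2j$. Integrating by parts, we may arrange that all $|\beta_i|\leq j$. The Gagliardo--Nirenberg inequality
\[
\|\partial^\beta V\|_{2j/|\beta|}\lesssim\|V\|_\infty^{1-|\beta|/j}\|V\|_{H^j}^{|\beta|/j}
\]
and H\"older's inequality bound the integral by $C\|V\|_\infty^{n-2}\|V\|_{H^j}^2$. By mollification, $\Gamma_n\in C^{2j-1,1}$ for our $V$.

Expand $\Gamma_n(y/s)$ to order $2j-1$. The terms of odd order integrate to zero because $\nu_n$ is even. What remains is a sum of odd powers of $s$ and an error $\mathcal O(s^{d-2n-2j})$. Negative powers of $s$ can be put into the error, since $d-6-2j\geq-1$.
\end{proof}

Let $D^jQ(\tau)$ be the $j$-th forward difference of $Q$ at the points $\tau,2\tau,\dots,(j+1)\tau$. By the mean value theorem and \eqref{psi},
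\begin{equation}\label{diff}
|D^jQ(\tau)|\asymp\int\frac{(\tau|\xi|^2)^j}{(1+\tau|\xi|^2)^{j+1}}|\widehat V(\xi)|^2\rd\xi,\qquad j\leq d-2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}]
(a) Suppose that the inequality fails. Then $n_V(r)=\mathcal O(r^\gamma)$ for some noninteger $\gamma>0$ with $\beta:=(d-4-\gamma)/2>\alpha$. By \eqref{am}, $a_m(r)=b_m+\mathcal O(r^{\gamma-m})$ uniformly in $m$, with constants $b_m$ that vanish for $m>d$. Taking $r=2s$ in \eqref{Th}, we find that $T(s)$ is an odd polynomial up to an error $\mathcal O(s^\gamma)$.

Assume that $V\in H^j$ for an integer $0\leq j<\beta$; this is true for $j=0$. By Lemma \ref{smooth}, $Q(\tau)$ is a Laurent polynomial up to an error $\mathcal O(\tau^{j+1}+\tau^\beta)$ as $\tau\to0$. No negative powers occur, because $Q$ is bounded. Applying $D^{j+1}$ and \eqref{diff} with $\tau=k^{-2}$, we get
\[
\int_{|\xi|\leq k}|\xi|^{2j+2}|\widehat V(\xi)|^2\rd\xi\lesssim1+k^{2j+2-2\beta},\qquad k\to\infty .
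\]
If $j+1<\beta$, then $V\in H^{j+1}$ and we repeat the argument. Otherwise $\int_{k/2\leq|\xi|\leq k}|\widehat V|^2\lesssim k^{-2\beta}$. Dyadic summation then gives $V\in H^\alpha$, a contradiction.

Suppose now that $V$ takes finitely many values. For small $y$,
\[
\|V(\cdot+y)-V\|_2^2\gtrsim\|V(\cdot+y)-V\|_1\gtrsim|y| .
\]
The second inequality follows from the triangle inequality, since $\mathcal O(1/|y|)$ translations by $y$ move the support off itself. Thus $V\notin H^\alpha$ for any $\alpha>\frac12$, and the order is at least $d-5$.

(b) Suppose that $V$ has finitely many resonances. By (a), $V\in H^{(d-5)/2}$. For large $r$, the function $h_r$ is an odd polynomial $h$ independent of $r$. The sum over $\mu$ in \eqref{phase} is even in $\lambda$, so \eqref{BK} and dominated convergence give
\[
\lim_{s\to\infty}\big(T(s)-h(s)\big)=\tfrac12f(0)N_*,\qquad N_*:=\#\{\mu\neq0\}+2\nu .
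\]
By Theorem \ref{main}, $N_*$ is a positive integer. Put $j=(d-3)/2$. Lemma \ref{smooth} and the boundedness of $Q$ yield
\begin{equation}\label{half}
Q(\tau)=\sum_{i=0}^{j-1}q_i\tau^i+\big(\tfrac12f(0)N_*+o(1)\big)\tau^{j-1/2},\qquad\tau\to0 .
\end{equation}
Thus $N_*$ is determined by $Q$. Replacing $V$ by $gV$ multiplies $Q$ by $g^2$. Hence $N_*(gV)/g^2$ takes the same value $\kappa$ at all $g\neq0$ for which $gV$ has finitely many resonances. This proves the first assertion; if there is no such $g$, any $\kappa$ will do.

By \eqref{half}, $|D^jQ(\tau)|\asymp\tau^{j-1/2}$. If $V\in H^{j-1/2}=H^{(d-4)/2}$, then \eqref{diff} and dominated convergence give $D^jQ(\tau)=o(\tau^{j-1/2})$. So neither such a potential nor any nonzero real multiple of it can have finitely many resonances.
\end{proof}

\appendix

\section{Proof of Remark \ref{regimes} and Example \ref{alloy}}\label{app}

\subsection{Proof of Remark \ref{regimes}}
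(i) The number in question is $n_{V/h^2}(r/h)$. For small $h$, the number $k=\|V\|_\infty^{1/2}/h$ is admissible for $V/h^2$. The corresponding $\theta=R^{-d}\|V\|_2^2/\|V\|_\infty^2$ does not depend on $h$. Now apply \eqref{upper} and \eqref{lower}.

(ii) A number $k$ that is admissible for $V$ is admissible for $gV$ when $0<|g|\leq1$, and then $\theta\asymp g^2$. Theorem \ref{main} gives a resonance of modulus $\mathcal O(\ln(1/|g|))$. Conversely, $\||V|^{1/2}R_0(\lambda)|V|^{1/2}\|\lesssim\e^{C|\lambda|}$ by \cite[Thm.~3.1]{DZ}. By the Birman--Schwinger principle, every resonance of $gV$ satisfies $|g|\e^{C|\lambda|}\gtrsim1$.

\subsection{Details of Example \ref{alloy}}
We have $\|V\|_2^2=\|u\|_2^2\sum_j\omega_j^2$. By Plancherel's theorem and the bounded overlap of the translated cubes, for $k\geq1$,
\[
\int_{|\xi|>k}|\widehat V|^2\lesssim\sup_{|y|\leq1/k}\|V(\cdot+y)-V\|_2^2\lesssim\sup_{|y|\leq1/k}\|u(\cdot+y)-u\|_2^2\sum_j\omega_j^2 .
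\]
Hence some $k$ depending only on $d$ and $u$ is admissible. We may take $R\asymp L$, so that $\theta$ is bounded below in terms of $d,u,\delta$. The claim follows from \eqref{upper} and \eqref{lower}.

\end{document}
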